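\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
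\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\lev}{\mathrm{lev}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pur}{Pur}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Dqc}{D_{qc}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\negw}{neg}

\begin{document}

\title[Quantum operations on equivariant $K$-theory]{Quantum operations on the equivariant $K$-theory of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Fernandez Herrero proved that the $K$-theoretic Gromov--Witten operations of $B\mathrm{GL}_N$ preserve perfect complexes at every positive level. We extend this to $Z/\mathrm{GL}_N$, for every smooth projective $\mathrm{GL}_N$-variety $Z$, at all levels above an explicit bound. The bound does not depend on the genus, the markings or the degree, and it is zero for a point. Above it, the operations also satisfy Novikov's finiteness condition in the degree.

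We show that the bound in this theorem is attained by products of projective spaces, and that at each positive level there is a target for which perfectness fails. So the finiteness expected by Frenkel, Teleman and Tolland holds at large level and is false in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A curve mapping to a quotient stack $Z/G$ carries a principal $G$-bundle, and the bundles that occur form an unbounded family. One can restore boundedness with a stability condition. In $K$-theory there is a second option: keep all the maps, and twist by a determinant line bundle so that the very unstable ones do not contribute to cohomology. Teleman and Woodward \cite{TW} did this for $BG$ and a fixed smooth curve. Frenkel, Teleman and Tolland \cite{FTT} proposed to build in this way a Gromov--Witten theory of $Z/G$ over the moduli of stable curves. They proved the necessary finiteness for $B\Gm$ at every positive level, and stated the expectation that it persists for $Z/\Gm$ with $Z$ smooth and projective.

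Halpern-Leistner and Fernandez Herrero \cite{HLH} treated $BG$ for $G=\GL_N$. They constructed a smooth stack $\Mbar_{g,n,p}(BG,d)$ of Gieseker bundles with $n$ negative and $p$ positive markings, carrying a line bundle $\cL_\lev$ of level $2$. Their main theorem \cite[Thm.~4.8]{HLH} says that, for every $a>0$, the integral transform with kernel $\cL_\lev^a$ preserves perfect complexes. For projective targets they construct moduli stacks and stratifications, but do not prove a finiteness theorem. That is the subject of this paper.

Let $G=\GL_N$, and let $Z$ be a smooth projective $G$-variety over $\bC$ with an ample equivariant line bundle $\cH$. For $\beta\in H_2^G(Z,\bZ)$ there is a quasi-smooth derived stack $\Mbar_{g,n,p}(Z/G,\beta)$ of gauged maps (Definition~\ref{D:maps}). It has evaluation morphisms $\ev^\pm$ and a stabilization morphism $\st$. We study the functor
\begin{gather*}
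\Omega^a_{g,n,p}(Z,\beta):\Dqc\big((Z/G)^n\big)\to\Dqc\big((Z/G)^p\times\Mbar_{g,n+p}\big),\\
V\mapsto R(\ev^+\times\st)_*\big(\cL_\lev^a\otimes(\ev^-)^*V\big).
\end{gather*}
The number $c(Z)$ below is given by an explicit formula (Definition~\ref{D:bound}).

\begin{introthm}[see Theorem~\ref{T:main}]\label{T:A}
Suppose that $2a>c(Z)$. Then for all $g,n,p$ with $2g-2+n+p>0$ and all $V\in\Perf((Z/G)^n)$ the following hold.
\begin{enumerate}
\item The complex $\Omega^a_{g,n,p}(Z,\beta)(V)$ is perfect for every $\beta$.
\item For each $e$, it vanishes for all but finitely many $\beta$ with a given image in $H_2(BG)$ and with $\cH\cdot\beta\le e$.
\end{enumerate}
\end{introthm}

We have $c(Z)=0$ when $Z$ is a flag variety of $G$. In particular, for $Z$ a point we recover \cite[Thm.~4.8]{HLH} over $\bC$. Part (1) defines gauged Gromov--Witten invariants
\[
K^0(\Mbar_{g,n+p})\otimes K^0_G(Z)^{\otimes n}\to K^0\big((Z/G)^p\big),
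\]
with one level serving for all $g,n,p$ and $\beta$. Part (2) says that, for each degree of the bundle, their generating series lies in a Novikov completion. This is not automatic, because a gauged map can have arbitrarily negative $\cH$-degree.

One would like to replace the hypothesis $2a>c(Z)$ by $a>0$. Our second result shows that this is impossible. Let $X=\bP^{N-1}$ if $N\ge2$, and let $X=\bP^1$ with the scaling action if $N=1$. For $M\geq1$, the number $c(X^M)$ is $N(M-1)$ in the first case and $M$ in the second.

\begin{introthm}\label{T:B}
Let $a$ and $M$ be positive integers.
\begin{enumerate}
\item The two conclusions of Theorem~\ref{T:A} both hold for $Z=X^M$ if and only if $2a>c(X^M)$.
\item There is a smooth projective $G$-variety $Z_M$ with $c(Z_M)=c(X^M)+N$ such that $\Omega^a_{0,n,0}(Z_M,0)$ does not preserve perfect complexes whenever $2a\le c(X^M)$. Here $n=3$ if $N\ge2$, and $n=4$ if $N=1$.
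\end{enumerate}
\end{introthm}

Thus perfectness fails for some target in every rank and at every level. For $N=1$ and $M$ even, the operations of $Z_M$ all preserve perfect complexes exactly when $2a>c(Z_M)$. For $N\ge2$, the examples show that the bound is optimal for conclusion (1) alone only up to the additive constant $N$. We do not claim that $c(Z)$ is the exact threshold for each individual $Z$.

\subsection*{The level bound}
Let $T\subset G$ be the diagonal torus, and identify its characters and cocharacters with $\bZ^N$. For $0\le r\le N$ put $\omega_r=(1,\dots,1,0,\dots,0)$, with $r$ ones. Let $w\geq 0$ be the least upper bound of $|\langle\chi,\omega_r\rangle|$ over all $r$ and all weights $\chi$ of the spaces $T_zZ$, $z\in Z^T$. Let $\theta\ge0$ be the least real number such that the twisted bundle $T_Z\langle\theta\cH\rangle$ is nef \cite[\S6.2]{Laz}. Put $\kappa_0=\theta w\dim Z$.

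\begin{defn}[Level bound]\label{D:bound}
For $z\in Z^T$, let $\mu_z$ be the weight of $\cH_z$. For real $\kappa$ put
\[
\psi^\kappa(z,r)=\sum_\chi\min\big(0,\langle\chi,\omega_r\rangle\big)\,\chi\;-\;\kappa\mu_z\ \in\ \mathbb{R}^N,
\]
where $\chi$ runs over the weights of the virtual representation $T_zZ-\mathfrak{gl}_N$, with their signed multiplicities. Define
\[
A^+_\kappa=\max_{z,\,r,\,i\le r}\psi^\kappa(z,r)_i,\qquad
A^-_\kappa=\min_{z,\,r,\,i>r}\psi^\kappa(z,r)_i,\qquad
c_\kappa=A^+_\kappa-A^-_\kappa,
\]
and $c(Z)=c_{\kappa_0}$.
\end{defn}

If $T_Z$ is nef, then $c(Z)$ depends only on the tangent weights at the fixed points. In general it also depends on $\cH$, and any choice may be used.

\subsection*{Structure of the argument}
The stack of gauged maps of bounded degree is proper over the stack of bundles, but its fibers are not uniformly bounded. Over a very unstable bundle, a section can have very negative degree, which is compensated by many bubbles. The obstruction spaces are then large, and their weights grow at the same rate as the weight of $\cL_\lev$. The number $c(Z)$ bounds this rate.

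To make the comparison independent of the genus and the markings, we do not use the quadratic numerical invariant of \cite{HLH}. We stratify by the largest Euler characteristic $\delta$ of a subsheaf. The resulting filtrations have only the weights $1$ and $0$, and every estimate is linear in $\delta$.

For Theorem~\ref{T:B} we find infinitely many negative multidegrees on $X^M$ with nonzero cohomology. The variety $Z_M$ is an $X^{M+1}$-bundle whose monodromy permutes the factors, so that infinitely many multidegrees represent the same homology class.

\subsection*{Comparison with previous work}
\subsubsection*{Finiteness theorems}
The finiteness theorems of \cite{TW,FTT,HLH} concern $Z$ a point. For a fixed smooth curve and a linear representation $Z$, a graded finiteness theorem at sufficiently large level is proved in \cite{HLH23}. Gonz\'alez and Woodward \cite{GW} define $K$-theoretic gauged invariants for projective $Z$, but they fix the curve and impose a stability condition.

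\subsubsection*{Methods}
The use of local cohomology along unstable strata is due to Teleman \cite{Tel}, and for $N=1$ our strata are close to those of \cite{FTT}. Lemma~\ref{L:weights} is a form of Halpern-Leistner's quantization theorem for quasi-smooth stacks \cite{HL20,HL25}; we include a proof of the version we need. Lemma~\ref{L:product} follows known uses of rational singularities in quantum $K$-theory \cite{BM,CHL}, together with the smoothness argument of \cite{Cam}. From \cite{HLH} we use the construction and basic geometry of the stack of Gieseker bundles, recalled in Section~\ref{S:gieseker}.

\subsection*{Notation}
We work over $\bC$, and fibers of complexes are derived. The tangent complex at a point $y$ is $\bT_y$. For a complex $V=\bigoplus_jV^j$ of $\Gm$-representations, $\wt(V)$ is the largest weight in its cohomology, with $\wt(0)=-\infty$. If the cohomology is finite dimensional, we put
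\[
\negw(V)=\sum_{j<0}|j|\,\chi(V^j).
\]
This is additive, and nonnegative on representations. A point of a Deligne--Mumford (DM) stack with a $\Gm$-action is \emph{fixed} if its image in the coarse space is. A finite cover of $\Gm$ then acts on fibers at that point, and we normalize the weights to be rational numbers. We use base change and the projection formula for quasi-compact morphisms of stacks with affine stabilizers \cite[\S1.4]{DG}.

\section{The stack of gauged maps}

In this section we recall the stack of Gieseker bundles and define gauged maps. We fix $g,n,p$ with $2g-2+n+p>0$, and an integer $d$.

\subsection{Gieseker bundles}\label{S:gieseker}
Write $\cM=\Mbar_{g,n,p}(BG,d)$. A point of $\cM$ consists of a marked prestable curve $\widetilde C$, with stabilization $\varphi:\widetilde C\to C$, and a rank $N$ bundle $E$ on $\widetilde C$ of degree $d+Np$, subject to the conditions of \cite[Defn.~1.2]{HLH}. The level line bundle is $\cL_\lev=\det R\Gamma(\widetilde C,E\oplus E\otimes\omega_{\widetilde C})^{-1}$. We need the following facts.

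\begin{enumerate}
\item[(G1)] The stack $\cM$ is smooth. The nontrivial fibers of $\varphi$ are chains of at most $N$ rational curves, lying over nodes and positive markings. Each of these curves has two special points, and $E$ restricts on it to $\cO(1)^{l}\oplus\cO^{N-l}$ with $l>0$. The map $\varphi^*\varphi_*E\to E$ is surjective, $R^1\varphi_*E=0$, and $K=\varphi_*(E(-\sum\sigma_i^+))$ is pure of dimension one. The sheaf $\varphi_*E$ is an extension by $K$ of the skyscraper sheaves $W_i=E|_{\sigma_i^+}$ \cite[Lemmas~3.7, 3.9, 3.12, 3.21]{HLH}.
\item[(G2)] Let $\Pur$ be the stack of stable curves $C$ with a pure sheaf $K$ of degree $d$ and of rank $N$ on every component, vector spaces $W_i$ of dimension $N$, and linear maps $\phi_i:W_i\to K(\sigma_i^+)|_{\sigma_i^+}$. The extension in (G1) defines a proper DM morphism $\Phi:\cM\to\Pur$, which has a relatively ample line bundle over each quasi-compact open substack \cite[Prop.~2.8, Thm.~3.24]{HLH}.
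\item[(G3)] We have $\cL_\lev^{-1}\cong\det R\Gamma(C,K\oplus K\otimes\omega_C)\otimes\bigotimes_i\big(\det W_i\otimes\det K|_{\sigma_i^+}\big)$ \cite[Lemma~4.3]{HLH}.
\end{enumerate}

The morphism $\Phi$ is in fact representable. An automorphism that is trivial on $C$ and on $\varphi_*E$ preserves each contracted component. It commutes with the map from that component to a Grassmannian defined by $\varphi^*\varphi_*E\to E$. This map is birational onto its image, because $E$ has a summand of degree one there. So the automorphism is trivial on $\widetilde C$, and then on $E$.

\subsection{Gauged maps}
A \emph{contraction} is a morphism $\rho:C'\to\widetilde C$ of marked prestable curves with $R\rho_*\cO_{C'}=\cO_{\widetilde C}$. Its nontrivial fibers are trees of rational curves. Let $E(Z)\to\widetilde C$ be the bundle with fiber $Z$ associated with $E$.

\begin{defn}[Gauged maps]\label{D:maps}
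The stack $\cM_Z$ parameterizes a point of $\cM$, a contraction $\rho:C'\to\widetilde C$, and a stable map $C'\to E(Z)$ lifting $\rho$. We write $u:C'\to Z/G$ for the induced map, and $f:\cM_Z\to\cM$ for the forgetful morphism. The open and closed substack where $u$ has class $\beta$ is $\Mbar_{g,n,p}(Z/G,\beta)$. The class $\beta$ determines $d$.
\end{defn}

\begin{remark}
In \cite[Defn.~5.2]{HLH} the map $C'\to C$ is required to be log-crepant. We do not require this, since rational tails in the fibers of $E(Z)$ are needed for properness. They are allowed in \cite{FTT}, and in the stack of stable maps used to prove \cite[Prop.~5.11]{HLH}.
\end{remark}

Let $f^e:\cM_Z^e\to\cM$ be the restriction of $f$ to the locus $\deg u^*\cH\le e$. Consider the relative stack of genus $g$ stable maps to $E(Z)$ that have degree one over $\widetilde C$, respect the markings, and have $\cH$-degree at most $e$. It is proper and DM over $\cM$. Inside it, $\cM_Z^e$ is the open locus where $C'\to C$ is the stabilization. This locus is also closed, because $\Mbar_{g,n+p}$ is separated. So $f^e$ is proper and DM. The coarse space of each fiber has an ample line bundle built from determinants of cohomology \cite[\S4.3]{FP}, which is therefore equivariant for the automorphisms of the point of $\cM$.

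To define the derived structure, let $\cM'$ be the stack of points of $\cM$ with a contraction $\rho$. It maps to the smooth stack of all marked prestable curves with a bundle, by $(C',\rho^*E)$. This map is \'etale. Indeed, $C$ is the stabilization of $C'$, the curve $\widetilde C$ is the relative Proj over $C$ of the direct images of the powers of $\det\rho^*E$, and $E=\rho_*\rho^*E$. The relevant higher direct images vanish, so these formulas lift each infinitesimal deformation of $(C',\rho^*E)$ uniquely.

We regard $\cM_Z$ as an open substack of the derived stack of sections of $(\rho^*E)(Z)\to C'$ over $\cM'$. It is quasi-smooth, and
\begin{equation}\label{E:tangent}
[\bT_y]=[R\Gamma(C',u^*T_Z)]-[R\Gamma(C',\End\rho^*E)]+[\mathrm{Def}]-[\mathrm{Aut}],
\end{equation}
where the last two terms are the infinitesimal deformations and automorphisms of the marked curve $C'$. Perfect complexes on $\cM_Z$ have locally bounded coherent cohomology, and $\cM$ is smooth. Hence $Rf^e_*$ preserves perfect complexes. The derived fibers of $f^e$ are quasi-smooth.

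\section{Weights and stratifications}

In this section we collect two tools for bounding weights, and then construct the stratification of $\cM$.

\subsection{Weights on a proper quasi-smooth stack}

\begin{lemma}\label{L:weights}
Let $Y$ be a proper quasi-smooth derived DM stack with a $\Gm$-action, whose coarse space has an equivariant ample line bundle.
\begin{enumerate}
\item For every equivariant perfect complex $F$,
\[
\wt R\Gamma(Y,F)\le\max_{y\text{ fixed}}\big(\wt(F_y)-\negw(\bT_y)\big).
\]
\item Suppose that $Y$ has a single point $y$, with trivial automorphism group, and that the weight $0$ does not occur in the cohomology of $\bT_y$. Then the part of $R\Gamma(Y,\cO)$ of weight $-\negw(\bT_y)$ is a shift of $\det(\bT_y^{<0})$, equivariantly for any larger torus acting on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed the coarse space equivariantly in the space of lines of a representation $\bigoplus_iW^i$. Let $Y_i$ be the locally closed set of points whose lowest nonzero coordinate lies in $W^i$. Then $R\Gamma(Y,F)$ is a finite extension of the local cohomology complexes along the $Y_i$. Cover $Y_i$ by finitely many open sets $\{l\ne0\}$ with $l\in(W^i)^\vee$. In these sets and in their intersections, $Y_i$ is the closed set $Y^+$ of points that have a limit as $t\to0$. By Mayer--Vietoris, it suffices to bound the weights of $R\Gamma_{Y^+}(Y,F)$ when the coarse space of $Y$ is affine instead of projective.

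In that case the classical truncation of $Y/\Gm$ has an affine good moduli space. Each weight space of $R\Gamma_{Y^+}(Y,F)$ is a quasi-coherent complex on it, supported on the image of the fixed locus. So we may work \'etale locally near the image of a fixed point $y$. The stabilizer $\Gamma$ of $y$ in $Y/\Gm$ is an extension of $\Gm$ by a finite group. By the slice theorem \cite[Thm.~4.12]{AHR} we may assume that $Y/\Gm=\Spec(A)/\Gamma$ over $B\Gm$. Here the $\Gamma$-torsor extends from the classical truncation because there is no higher cohomology.

Since $\Gamma$ is linearly reductive and $Y$ is quasi-smooth, we can choose equivariant generators and relations for $A$. After inverting an invariant function, $\Spec A$ is the derived zero locus of an equivariant polynomial map $V_0\to V_1$ of representations, with $y=0$. By Nakayama's lemma we may also assume that $F$ is a finite extension of shifts of the modules $A\otimes H^i(F_y)$. The set $Y^+$ is the intersection with $V_0^{\ge0}$. The Koszul resolution shows that every weight of $R\Gamma_{Y^+}(Y,F)$ occurs in
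\begin{equation}\label{E:koszul}
H^*(F_y)\otimes{\textstyle\bigwedge^\bullet}V_1^\vee\otimes\Sym(V_0^{\ge0})^\vee\otimes\Sym(V_0^{<0})\otimes\det(V_0^{<0}).
\end{equation}
The last three factors are the local cohomology of $\cO_{V_0}$ along $V_0^{\ge0}$. The weights of \eqref{E:koszul} are at most $\wt(F_y)+\negw(V_1)-\negw(V_0)$, which proves (1).

In case (2), $Y$ is affine, and we can take $V_i=H^i(\bT_y)$ equivariantly for the larger torus. For $F=\cO$ the top weight space of \eqref{E:koszul} is the line $\det(V_0^{<0})\otimes\det(V_1^{<0})^{-1}$, which therefore survives in cohomology.
\end{proof}

\subsection{Local cohomology along a stratum}
We need $\Theta$-strata \cite{HL14} only for a quotient $Q/\mathsf G$, where $Q$ is quasi-projective with a linearized action of a general linear group $\mathsf G$. Let $\lambda$ be a cocharacter of $\mathsf G$, with parabolic subgroup $P$ and Levi subgroup $L$. Let $Q_0\subset Q^\lambda$ be open and closed, with attractor $Q^+$. If $\mathsf G\times^PQ^+\to Q$ is a closed immersion, then $\cS=Q^+/P$ is a \emph{$\Theta$-stratum} with \emph{center} $\cZ=Q_0/L$. A closed subset is \emph{$\Theta$-stratified} if it can be removed in finitely many steps, each deleting a $\Theta$-stratum from the remaining open substack.

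Suppose that $Q$ is smooth. Then $\cN=(\bT|_\cZ)^{<0}$ is the normal bundle of $\cS$, restricted to $\cZ$. By \cite[\S2]{Tel} and \cite[\S1]{TW}, for $F$ perfect the local cohomology $R\Gamma_\cS(Q/\mathsf G,F)$ has a finite filtration with associated graded
\begin{equation}\label{E:local}
R\Gamma\Big(\cZ,\big(F\otimes\det\cN\otimes\Sym\cN\otimes\Sym(\bT^{>0})^\vee\big)^{0}\Big)[-\rk\cN].
\end{equation}
The superscript $0$ denotes the part of weight zero, which is a perfect complex. In particular,
\begin{equation}\label{E:vanish}
R\Gamma_\cS(Q/\mathsf G,F)=0\quad\text{if}\quad\wt(F_x)-\negw(\bT_x)<0\ \text{ for all }x\in\cZ(\bC).
\end{equation}

\begin{lemma}\label{L:lift}
Let $Q'\to Q$ be an equivariant projective morphism with an equivariant relatively ample line bundle, and assume that $Q'$ is smooth. Then the preimage of a $\Theta$-stratum is $\Theta$-stratified, with the same cocharacter, and the new centers are projective over the old one.
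\end{lemma}

\begin{proof}
Let $Q'_\alpha$ be the components of $(Q')^\lambda$ lying over $Q_0$. They are projective over $Q_0$. Their attractors are locally closed $P$-invariant subvarieties by the theorem of Bia{\l}ynicki-Birula, and by properness they partition $Q'\times_QQ^+$. In an equivariant projective embedding of $Q'$, the weight of the lowest nonzero coordinate is upper semicontinuous and constant on each attractor. The limit map is continuous where this weight is constant. So the attractors can be ordered in such a way that each is closed in the complement of its predecessors. Finally, $\mathsf G\times^P(Q'\times_QQ^+)\to Q'$ is a closed immersion by base change.
\end{proof}

\subsection{A stratification with two weights}
Fix a smooth surjection $S\to\Mbar_{g,n+p}\times(BG)^p$ from an affine scheme on which the $W_i$ are trivial. A subscript $S$ denotes base change. Let $\rk$ denote the multiplicity of a sheaf for the log canonical polarization.

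\begin{defn}[Instability]
For a pure sheaf $K$ on a stable curve, let $\delta(K)$ be the maximum of $\chi(K')$ over all subsheaves $K'\subset K$. Let $\Pur_S^{\le D}$ be the locus $\delta\le D$, and let $\cM_S^{\le D}$ be its preimage under $\Phi$.
\end{defn}

Since $\chi(K'+K'')+\chi(K'\cap K'')=\chi(K')+\chi(K'')$, there is a largest subsheaf $K^+$ with $\chi(K^+)=\delta(K)$. Put $K^-=K/K^+$. The subsheaf $K^+$ is characterized by the following conditions:
\begin{equation}\label{E:torsionpair}
\text{quotients of $K^+$ have $\chi\ge0$,}\qquad\text{nonzero subsheaves of $K^-$ have $\chi<0$.}
\end{equation}
In particular $K^-$ is pure and $\operatorname{Hom}(K^+,K^-)=0$. Moreover, $K^+$ is a term of the Harder--Narasimhan filtration for the slope $\chi/\rk$.

\begin{prop}\label{P:strata}
The following hold.
\begin{enumerate}
\item The substack $\cM_S^{\le D}$ is open, and it is a quotient of a smooth quasi-projective scheme by a general linear group.
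\item The complement of $\cM_S^{\le D-1}$ in $\cM_S^{\le D}$ is $\Theta$-stratified. At a point of a center we have $K=K^+\oplus K^-$ with $\chi(K^+)=D$. The group $\Gm$ acts with weight $1$ on $K^+$, and trivially on $K^-$, on the $W_i$ and on $C$.
\item For every perfect complex $F$ on $\cM_S^{\le D}$, the complex $R\Gamma(\cM_S^{\le D},F)$ is perfect over $\cO(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(\delta(K),\rk K^+)$ is the lexicographically largest value of $(\chi,\rk)$ on subsheaves of $K$. It is upper semicontinuous by the properness of Quot schemes. A bound on $\delta$ bounds the maximal slope of $K$, so the sheaves with $\delta\le D$ form a bounded family \cite[Thm.~1.1]{Sim}. Choosing a basis of $H^0(K(m))$ for $m\gg0$ presents their stack as a quotient of an open subset of a Quot scheme. The maps $\phi_i$ make $\Pur_S^{\le D}$ a vector bundle over this stack. Since $\Phi$ is representable and projective, (1) follows.

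Consider first the stack of sheaves $K$ without the $\phi_i$, and restrict to the open substack where $(\delta,\rk K^+)\le(D,\varrho)$. The relative Quot scheme of subsheaves with invariants $(D,\varrho)$ is proper over this substack. It is injective on geometric points because $K^+$ is unique, and unramified because $\operatorname{Hom}(K^+,K^-)=0$. Hence it is a closed immersion. It parameterizes all two-step filtrations whose graded pieces have the given invariants and satisfy \eqref{E:torsionpair}. So it is a $\Theta$-stratum, for the cocharacter with weight $1$ on $H^0(K^+(m))$ and weight $0$ on a complement. This cocharacter has nonnegative weights on the vector bundle of maps $\phi_i$. Therefore the preimage of the stratum in $\Pur_S$ is again a $\Theta$-stratum. Letting $\varrho$ decrease and applying Lemma~\ref{L:lift}, we obtain (2).

For (3), note that $\delta$ depends only on the Harder--Narasimhan type. So the stack of sheaves with $\delta\le D$ is a finite union of Harder--Narasimhan strata. By \cite{Nit}, each is identified with the stack of filtrations of its type with semistable graded pieces. It is thus a $\Theta$-stratum for any choice of weights that increase strictly with the slope. Choose all the weights positive. As before we obtain a $\Theta$-stratification of $\Pur_S^{\le D}$, and now the $\phi_i$ vanish on the centers. Each center is open and closed in a fiber product over $S$ of stacks of semistable sheaves, so it has a good moduli space projective over $S$ \cite[Thm.~1.21]{Sim}.

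By Lemma~\ref{L:lift}, all of $\cM_S^{\le D}$ is $\Theta$-stratified, with centers projective over these. Hence each complex \eqref{E:local} has bounded, finitely generated cohomology over $\cO(S)$. The same follows for $R\Gamma(\cM_S^{\le D},F)$, and $S$ is regular.
\end{proof}

\section{Quantum operations for projective targets}

In this section we prove Theorem~\ref{T:A}, in a form that also allows descendants and index classes.

\subsection{Tautological complexes}

\begin{defn}[Level and tautological complexes]
The line bundle $\cL_\lev^a\otimes\det R\Gamma(\widetilde C,E)^{-b}$ on $\cM$, with $a,b\in\bZ$, has \emph{level} $2a+b$. The \emph{tautological complexes} form the smallest thick subcategory of $\Perf(\cM_Z)$, closed under tensor products and duals, that contains the pullbacks of perfect complexes on $(Z/G)^{n+p}\times\Mbar_{g,n+p}$, the cotangent lines of $C'$ at the markings, and the complexes $R\Gamma(C',u^*V)$ for $V\in\Perf(Z/G)$.
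\end{defn}

\begin{context}\label{C:fixed}
Fix a rational number $\kappa>\kappa_0$. Let $x$ be a point of a center in Proposition~\ref{P:strata}(2), and put $\delta=\chi(K^+)$. Let $y=(C',u)$ be a $\Gm$-fixed point of $f^{-1}(x)$, so that a finite cover of $\Gm$ acts on $C'$. The symbol $O(1)$ denotes a quantity bounded independently of $\delta$, $x$ and $y$.

A component of the normalization of $C'$ is \emph{vertical} if $\rho$ contracts it, \emph{exceptional} if $\varphi\circ\rho$ contracts it but $\rho$ does not, and \emph{main} otherwise. By (G1) the number of main and exceptional components is $O(1)$. The action on each main component is trivial.
\end{context}

\begin{lemma}\label{L:bounded}
In Context~\ref{C:fixed} the following hold.
\begin{enumerate}
\item For every component $\Sigma$ and fixed point $o\in\Sigma$, the weights of $H^1(\Sigma,u^*T_Z)$ and $H^1(\Sigma,u^*T_Z(-o))$ lie in $[-w,w]$.
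\item For a given tautological complex $F$, all weights of $F_y$ are $O(1)$.
\item A given line bundle of level $k$ has weight $-k\delta+O(1)$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\varphi_*E$ has weights $0$ and $1$, and it generates $E$. So at every fixed point of $C'$ the action on the fiber of $E$ is conjugate to some $\omega_r$, and in a suitable frame $u$ takes a value in $Z^{\omega_r}$. Every component of $Z^{\omega_r}$ meets $Z^T$. Hence the weights of $u^*T_Z$ at fixed points lie in $[-w,w]$. Likewise, the weights at fixed points of any given perfect complex pulled back from $Z/G$, or from a power of it, are bounded.

Apply Lemma~\ref{L:weights} to a smooth curve $\Sigma$, for the action and for its inverse. It shows that the weights in the cohomology of a complex lie between the extreme weights of its fibers at fixed points. This gives (1). With the normalization sequence it also bounds the weights of $R\Gamma(C',u^*V)$.

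On a component with nontrivial action, either $\det E$ or $u^*\cH$ has positive degree. The tangent weight at a fixed point, multiplied by this degree, is the difference of two fiber weights of that line bundle. So the cotangent lines have bounded weights, and (2) follows.

The weight of $\det R\Gamma(\widetilde C,E)$ is $\chi(K^+)=\delta$. Since $\chi(K^+\otimes\omega_C)=\delta+O(1)$, part (3) follows from (G3).
\end{proof}

\subsection{The weight estimate}
On a main component $\Sigma$, write $E_\Sigma=E_\Sigma^+\oplus E_\Sigma^-$ for the decomposition of the pullback of $E$ into weights $1$ and $0$.

\begin{lemma}\label{L:slopes}
The Harder--Narasimhan slopes of $E_\Sigma^+$ are uniformly bounded below, and those of $E_\Sigma^-$ are uniformly bounded above. Summing over the main components,
\[
\sum_\Sigma\deg E_\Sigma^+=\delta+O(1),\qquad\sum_\Sigma\deg E_\Sigma^-=-\delta+O(1).
\]
\end{lemma}

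\begin{proof}
Regard the $E_\Sigma$ as sheaves on $C$. The graded map $K\to\bigoplus_\Sigma E_\Sigma$ is generically an isomorphism, hence injective. Its cokernel has length $\ell=\sum_\Sigma\chi(E_\Sigma)-\chi(K)$, which is $O(1)$ by (G1). This gives the two sums. In a quotient bundle of $E_\Sigma^+$, the image of $K^+$ has finite colength, so the quotient has $\chi\ge0$ by \eqref{E:torsionpair}. A subbundle of $E_\Sigma^-$ meets $K^-$ in colength at most $\ell$, so it has $\chi\le\ell$. The bounds on the slopes follow by Riemann--Roch.
\end{proof}

\begin{prop}\label{P:estimate}
In Context~\ref{C:fixed}, the tangent complex of $\cM_Z$ satisfies
\[
-\negw(\bT_y)\le c_\kappa\,\delta+\kappa\deg u^*\cH+O(1).
\]
\end{prop}

\begin{proof}
Choose a rational $\theta'>\theta$ with $\theta'w\dim Z<\kappa$. Then $T_Z\langle\theta'\cH\rangle$ is ample. Write $\mathcal T=T_Z-\mathfrak{gl}_N$ and $e_\Sigma=\deg u^*\cH|_\Sigma$. The number of vertical components is unbounded, so we must estimate their contributions with no error term.

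\smallskip\noindent\textbf{Reduction to components.}
For each maximal tree of vertical components, choose a node where it meets the rest of $C'$. For a component $\Sigma$ of the tree, let $o_\Sigma\in\Sigma$ be the node nearest to the chosen one. The nodes $o_\Sigma$ are distinct. The remaining nodes are as many as the nodes of $\widetilde C$, so their number is $O(1)$. The normalization sequence gives
\[
\negw R\Gamma(C',u^*\mathcal T)=\sum_{\Sigma\text{ not vertical}}\negw R\Gamma(\Sigma,u^*\mathcal T)+\sum_{\Sigma\text{ vertical}}\negw R\Gamma(\Sigma,u^*T_Z(-o_\Sigma))+O(1).
\]
Here we used that $\End(\rho^*E)(-o_\Sigma)$ has no cohomology on a vertical component.

In \eqref{E:tangent} we have $\negw(\mathrm{Def})\ge0$. A component $\Sigma$ contributes nonzero weights to $\mathrm{Aut}$ only if it is rational with exactly one special point. It is then vertical, and by stability it maps nonconstantly to a fiber of $E(Z)$. So its contribution $H^0(\Sigma,T_\Sigma(-o_\Sigma))$ injects equivariantly into $H^0(\Sigma,u^*T_Z(-o_\Sigma))$. Therefore
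\begin{equation}\label{E:reduction}
-\negw(\bT_y)\le-\sum_{\Sigma\text{ not vertical}}\negw R\Gamma(\Sigma,u^*\mathcal T)+\sum_{\Sigma\text{ vertical}}\negw H^1(\Sigma,u^*T_Z(-o_\Sigma))+O(1),
\end{equation}
where each $H^1$ is regarded as a representation in degree zero.

\smallskip\noindent\textbf{Vertical components.}
Each line bundle summand of $u^*T_Z|_\Sigma$ has degree at least $-\theta'e_\Sigma$, and $e_\Sigma\geq0$. So $h^1(\Sigma,u^*T_Z(-o_\Sigma))\le\theta'e_\Sigma\dim Z$. By Lemma~\ref{L:bounded}(1), the contribution of $\Sigma$ to \eqref{E:reduction} is at most $\kappa e_\Sigma$.

\smallskip\noindent\textbf{Exceptional components.}
By (G1) there are only $N$ possibilities for the fibration $E(Z)|_\Sigma\to\Sigma\cong\bP^1$. On each, both $\cH$ and the twisted relative tangent bundle $T_Z\langle\theta'\cH\rangle$ are relatively ample. They become ample after a fixed twist from $\bP^1$. Hence $e_\Sigma$ is uniformly bounded below, and each line bundle summand of $u^*T_Z|_\Sigma$ has degree at least $-\theta'e_\Sigma-O(1)$. The cohomology of $\End E|_\Sigma$ has bounded dimension and weights. By Lemma~\ref{L:bounded}(1), the contribution of $\Sigma$ is at most $\kappa e_\Sigma+O(1)$.

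\smallskip\noindent\textbf{Main components.}
Let $r$ be the rank of $E_\Sigma^+$, and let $L_r=\GL_r\times\GL_{N-r}$. The map $u|_\Sigma$ factors through $Z^{\omega_r}/L_r$. Decompose $\mathcal T=\sum_j\mathcal T^j$ on $Z^{\omega_r}$ into weights for $\omega_r$, and put $\mathcal A=\bigotimes_{j<0}(\det\mathcal T^j)^{|j|}$. By Riemann--Roch, the contribution of $\Sigma$ is
\[
-\deg u^*\mathcal A|_\Sigma+O(1)=\kappa e_\Sigma-\deg u^*(\mathcal A\otimes\cH^\kappa)|_\Sigma+O(1).
\]

Each summand $T_Z^j\langle\theta'\cH\rangle$ has nef determinant, and $\sum_{j<0}|j|\operatorname{rank}T_Z^j\le w\dim Z$. The contribution of $\mathfrak{gl}_N$ to $\mathcal A$ is a character. So the rational line bundle $\mathcal A\otimes\cH^\kappa$ is ample on $Z^{\omega_r}$. Its weight at $z\in Z^T$ is $-\psi^\kappa(z,r)$.

Choose $m>0$ such that $(\mathcal A\otimes\cH^\kappa)^m$ is a globally generated line bundle, and let $W$ be the $L_r$-module of its sections. By Lemma~\ref{L:weights}, applied to generic cocharacters of $T$, the weights of $W$ lie in the convex hull of the vectors $-m\psi^\kappa(z,r)$. Let $\xi\in\mathbb Q^N$ list, with multiplicity, the Harder--Narasimhan slopes of $E_\Sigma^+$ followed by those of $E_\Sigma^-$. In characteristic zero, the Harder--Narasimhan slopes of the vector bundle on $\Sigma$ associated with $W$ are the numbers $\langle\mu,\xi\rangle$, for $\mu$ a weight of $W$ \cite[Thm.~3.18]{RR}. The line bundle $u^*(\mathcal A\otimes\cH^\kappa)^m|_\Sigma$ is a quotient of this vector bundle. Therefore
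\[
-\deg u^*(\mathcal A\otimes\cH^\kappa)|_\Sigma\le\max_{z\in Z^T}\langle\psi^\kappa(z,r),\xi\rangle.
\]

Write $\psi=\psi^\kappa(z,r)$. For $i\le r$ we have $\psi_i\le A_\kappa^+$, and $\xi_i$ is bounded below by Lemma~\ref{L:slopes}. So $\psi_i\xi_i\le A_\kappa^+\xi_i+O(1)$. For $i>r$ we have $\psi_i\ge A^-_\kappa$, and $\xi_i$ is bounded above. So $\psi_i\xi_i\le A^-_\kappa\xi_i+O(1)$. The contribution of $\Sigma$ is thus at most
\[
\kappa e_\Sigma+A^+_\kappa\deg E_\Sigma^++A^-_\kappa\deg E_\Sigma^-+O(1).
\]
Adding the contributions of all components and using Lemma~\ref{L:slopes} proves the proposition.
\end{proof}

\subsection{Finiteness}

\begin{thm}\label{T:main}
Let $\cL$ have level $k>c(Z)$, let $F$ be tautological, and let $e\in\bZ$. Then the pushforward of $f^*\cL\otimes F$ along
\[
\ev^+\times\st:\cM_Z^e\to(Z/G)^p\times\Mbar_{g,n+p}
\]
is perfect. For $D\gg0$, it restricts isomorphically to the pushforward from the quasi-compact open substack where $\delta\le D$.
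\end{thm}

\begin{proof}
Let $\Pi_D$ be the pushforward from the substack where $\delta\le D$. The pushforward from $\cM_Z^e$ is the homotopy limit of the $\Pi_D$. It suffices to show that each $\Pi_D$ is perfect, and that $\Pi_D\to\Pi_{D-1}$ is an isomorphism for $D\gg0$. Both statements can be checked after base change to $S$, where the target becomes $Z^p\times S$.

There is a finite sum $\mathcal G$ of powers of $\cH^{\boxtimes p}$ that generates $\Perf(Z^p)$ \cite[Thm.~4]{Orl}. The structure sheaf of the diagonal of $Z^p$ lies in the thick subcategory generated by $\mathcal G\boxtimes\mathcal G$ \cite[\S3.4]{BvdB}. So any complex $\Pi$ on $Z^p\times S$ lies in the thick subcategory generated by $\mathcal G\boxtimes R\Gamma(\Pi\otimes\mathcal G)$. It is therefore perfect, or zero, as soon as the $\cO(S)$-complex $R\Gamma(\Pi\otimes\mathcal G)$ is. In our case,
\[
R\Gamma(\Pi_D\otimes\mathcal G)=R\Gamma(\cM_S^{\le D},\mathcal F),\qquad\mathcal F=\cL\otimes Rf^e_*\big(F\otimes(\ev^+)^*\mathcal G\big).
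\]
This is perfect by Proposition~\ref{P:strata}(3).

It remains to show that $\mathcal F$ has no local cohomology along the strata of Proposition~\ref{P:strata}(2) when $D$ is large. Since $c_\kappa$ is continuous in $\kappa$, we can choose a rational $\kappa>\kappa_0$ with $c_\kappa<k$. Let $x$ be a point of a center, and let $Y$ be the derived fiber of $f^e$ over $x$. The tangent complex of $Y$ at $y$ has class $[\bT_y]-[\bT_x]$, where $\bT_y$ and $\bT_x$ refer to $\cM_Z$ and $\cM$. Passing from $\cM$ to $\cM_S$ changes $\bT_x$ only in weight zero. Base change, Lemma~\ref{L:weights}, Lemma~\ref{L:bounded} and Proposition~\ref{P:estimate} give
\begin{align*}
\wt(\mathcal F_x)-\negw(\bT_x)&\le-kD+\max_{y\in Y\text{ fixed}}\big(-\negw(\bT_y)\big)+O(1)\\
&\le-(k-c_\kappa)D+\kappa e+O(1).
\end{align*}
This is negative for large $D$, and \eqref{E:vanish} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
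Apply Theorem~\ref{T:main} to $\cL=\cL_\lev^a$ and $F=(\ev^-)^*V$. Each class $\beta$ occurring in $\cM_Z^e$ gives a direct summand of the pushforward, which proves (1). Only finitely many classes occur in a quasi-compact open substack, which proves (2).
\end{proof}

\section{Sharpness of the bound in genus 0}

In this section we prove Theorem~\ref{T:B}. We take $g=p=d=0$, with $n=3$ if $N\ge2$ and $n=4$ if $N=1$. Write $X=\bP(U)$, the space of lines in $U$. Here $U$ is the standard representation if $N\ge2$, and the sum of the trivial and standard characters if $N=1$.

\subsection{Products of projective spaces}

\begin{lemma}\label{L:values}
If $Z$ is a flag variety of $G$, then $c(Z)=0$. Moreover $c(X^M)=N(M-1)$ if $N\ge2$, and $c(X^M)=M$ if $N=1$.
\end{lemma}

\begin{proof}
In all cases $\kappa_0=0$. Let $\epsilon_i$ be the standard basis of $\bZ^N$. For a flag variety, $\psi^0(z,r)$ is a sum of vectors $\epsilon_t-\epsilon_s$ with $s\le r<t$, and it vanishes for $r=0$ and $r=N$. So $A_0^+=A_0^-=0$.

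Let $N\ge2$, and let $z\in(X^M)^T$ have $m_i$ coordinates equal to the $i$th coordinate line. Then $\psi^0(z,r)_i$ is $(N-r)(m_i-1)$ for $i\le r$, and $r-(m_1+\dots+m_r)$ for $i>r$. So $A_0^+=(N-1)(M-1)$ and $A_0^-=1-M$. For $N=1$ we have $A_0^+=M$ and $A_0^-=0$.
\end{proof}

Since $d=0$, the class of a gauged map to $X^M/G$ is given by the degrees $(e_1,\dots,e_M)$ of the line bundles $\cO(1)$. Let $\cP_e\in\Perf(\cM)$ be the pushforward of the structure sheaf of the derived stack of degree $e$ maps to $X/G$.

\begin{lemma}\label{L:product}
The pushforward to $\cM$ of the structure sheaf of the stack of maps to $X^M/G$ of degree $(e_1,\dots,e_M)$ is $\cP_{e_1}\otimes\dots\otimes\cP_{e_M}$. If $e\ge0$, then $\cP_e=\cO$.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be the stack of $n$-marked prestable curves of genus $0$, and let $\mathfrak C$ be the stack of contractions $C'\to\widetilde C$ between them. Both are smooth. In smooth charts, the morphism $\mathfrak C\to\mathfrak M$ recording $\widetilde C$ is a product of maps $(t_1,\dots,t_l)\mapsto t_1\cdots t_l$, which express the smoothing parameters of the nodes. In particular it is flat.

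Let $\mathfrak B\to\mathfrak M$ be the stack of bundles of rank $\dim U$ and degree $0$. Let $\cK_e\to\mathfrak B$ be the derived stack of stable sections of degree $e$ of the projectivization, defined as in Definition~\ref{D:maps}. Its points are bundles on $C'$ with a line subbundle, subject to open conditions. So $\cK_e$ is smooth over $\mathfrak C$. The same holds for the analogous stack $\cK$ of sections of degree $(e_1,\dots,e_M)$ of a fiber product of $M$ projective bundles, which lies over $\mathfrak B\times_{\mathfrak M}\dots\times_{\mathfrak M}\mathfrak B$. The stacks in the statement are derived base changes of these, so it suffices to prove the two formulas for $\cK$ and $\cK_e$.

By the local description, the derived fiber product $\cK_{e_1}\times_{\mathfrak M}\dots\times_{\mathfrak M}\cK_{e_M}$ is classical. It has normal toric, hence rational, singularities. The stabilization map to it from $\cK$ is proper and DM, and is an isomorphism between the dense loci where all curves are smooth. It therefore pushes $\cO$ forward to $\cO$. The first formula follows by the K\"unneth formula.

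The locus in $\cK_e$ where $C'$ is smooth parameterizes extensions of a bundle of degree $e$ by $\cO(-e)$. So $\cK_e$ is irreducible. If $e\ge0$, its general fiber over $\mathfrak B$ is birational to the space of degree $e$ maps $\bP^1\to X$, which is rational. By Koll\'ar's theorem \cite[Thm.~7.1]{Kol}, a surjective projective morphism between varieties with rational singularities, with rational general fiber, pushes $\cO$ forward to $\cO$. Applying this to coarse spaces over a smooth atlas of $\mathfrak B$ gives the second formula.
\end{proof}

\subsection{The case \texorpdfstring{$N\ge2$}{N at least 2}}

\begin{prop}\label{P:higher}
Let $N\ge2$ and $0<2a\le N(M-1)$. There is a $V\in\Perf((BG)^3)$ such that $\Omega^a_{0,3,0}(X^M,\beta)(V)\ne0$ for infinitely many $\beta=(e_1,\dots,e_M)$ with all $e_s\le0$.
\end{prop}

\begin{proof}
Here $\cM$ is the stack of bundles of degree $0$ on $\bP^1$. It has one Harder--Narasimhan stratum for each $E_\xi=\bigoplus_t\cO(\xi_t)$, with $\xi_1\ge\dots\ge\xi_N$ and $\sum\xi_t=0$. We use $\xi$ itself as the cocharacter. The center is the classifying stack of the centralizer of $\xi$ in $G$.

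We first compute the fibers of $\cP_{-j}$ for $j\ge1$. The stack of bundles with a rank one subsheaf of degree $j$ is the derived projectivization of $R\Gamma(E(-j))$. It is also the stack of extensions of a coherent sheaf of rank $N-1$ and degree $-j$ by a line bundle of degree $j$, so it is smooth and irreducible. It is proper over $\cM$ and birational to $\cK_{-j}|_\cM$. Resolving the closure of the graph shows that the two structure sheaves have the same pushforward.

Put $H^i=H^i(E_\xi(-j))$, so that $\dim H^1-\dim H^0=N(j-1)$. The fiber of $\cP_{-j}$ at $E_\xi$ is the cohomology of $\bigoplus_l\bigwedge^l(H^1)^\vee\otimes\cO(-l)[l]$ on $\bP(H^0)$. It is zero if $\xi_1<j$. Otherwise, up to shifts, it is
\[
\bC\ \oplus\ \bigoplus_l\det H^0\otimes(\det H^1)^{-1}\otimes\Sym^lH^0\otimes{\textstyle\bigwedge^{N(j-1)-l}}H^1.
\]
The two determinants have total weight $\sum_t\xi_t(\xi_t-j+1)=|\xi|^2$. Hence
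\begin{equation}\label{E:Pweight}
\wt(\cP_{-j}|_{E_\xi})\le|\xi|^2+N(j-1)\xi_1.
\end{equation}

Put $m=\min(2a,M)$ and $b=2a-m+1$. Then $1\le b\le(m-1)(N-1)$. For any $i\ge m$, put $j_1=j=(N-1)i$, and choose integers $1\le j_2,\dots,j_m\le j$ with sum $bi$. Let $V$ be the representation $\Sym^{N(m-1)}U\otimes(\det U)^{1-m}$ at the first marking, and let $\beta=(-j_1,\dots,-j_m,0,\dots,0)$. By Lemma~\ref{L:product}, we must show that
\[
F=\cL_\lev^a\otimes(\ev^-)^*V\otimes\cP_{-j_1}\otimes\dots\otimes\cP_{-j_m}
\]
has nonzero cohomology. Its fiber at $E_\xi$ vanishes unless $\xi_1\ge j$. Define nonnegative integers
\[
\Delta=\sum_{2\le s<t}(\xi_s-\xi_t)^2=(N-1)|\xi|^2-N\xi_1^2,\qquad
\Delta'=\sum_{2\le s<t}(\xi_s-\xi_t)(\xi_s-\xi_t-1).
\]
The normal space $\cN=H^1(\End E_\xi)$ has $\negw(\cN)=N\xi_1^2+|\xi|^2-N\xi_1+\Delta'$. The weight of $\cL_\lev$ is $-2|\xi|^2$, and $\wt(V)=N(m-1)\xi_1$. Together with \eqref{E:Pweight}, this gives
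\begin{align*}
\wt(F|_{E_\xi})-\negw(\cN)&\le-b|\xi|^2+N\xi_1(j+bi-\xi_1)-\Delta'\\
&=-N\Big(1+\frac b{N-1}\Big)\xi_1(\xi_1-j)-\frac{b}{N-1}\Delta-\Delta'.
\end{align*}
For $\xi_1\ge j$ this is negative unless $\xi=(j,-i,\dots,-i)$, where it is zero. So only that stratum can have nonzero local cohomology.

At that point, each $H^0(E_\xi(-j_s))$ is nonzero of weight $j$, and each $H^1(E_\xi(-j_s))$ has weight $-i$. So \eqref{E:Pweight} is an equality for each $j_s$, and the top weight space involves $H^1$ only through its determinant. The weight zero part of $F|_{E_\xi}\otimes\det\cN$ is therefore nonzero, and $\mathrm{SL}_{N-1}$ acts trivially on it. The cocharacter $\xi$ and the scalars also act trivially. These generate the centralizer $\GL_1\times\GL_{N-1}$. By \eqref{E:local} the local cohomology along this stratum is nonzero, and it equals $R\Gamma(\cM,F)$.
\end{proof}

\subsection{The case \texorpdfstring{$N=1$}{N=1}}

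\begin{prop}\label{P:one}
Let $N=1$ and $0<2a\le M$. There is a $V\in\Perf((B\Gm)^4)$ such that $\Omega^a_{0,4,0}(X^M,\beta)(V)\ne0$ for infinitely many $\beta=(e_1,\dots,e_M)$ with all $e_s\le0$.
\end{prop}

We first describe $\cM$ over a boundary point $C=C_1\cup C_2$ of $\Mbar_{0,4}$, with $\sigma_1\in C_1$ and $\sigma_3\in C_2$; compare \cite[\S2]{FTT}. Its points are the line bundles $\ell_i$ of bidegree $(i,-i)$, and the line bundles $x_i$ of degrees $(i,1,-i-1)$ on a chain $C_1\cup R\cup C_2$. The closure of $\ell_{i+1}$ consists of $\ell_{i+1}$, $x_i$ and $x_{i+1}$.

The stabilizer of $x_i$ is $\Gm^2$, acting by characters $q_1$ and $q_2$ on $E|_{C_1}$ and $E|_{C_2}$. Put $q=q_1/q_2$. The smoothings of the nodes $C_1\cap R$ and $R\cap C_2$ have characters $q$ and $q^{-1}$. Thus, using (G3),
\[
[\bT_{x_i}]=q+q^{-1}-2,\qquad\cL_\lev|_{x_i}=q^{-(2i+1)}.
\]
For $i\ge1$, the set $\cS_i=\{x_i,\ell_{i+1}\}$ is one of the strata of Proposition~\ref{P:strata}(2). By \eqref{E:local}, the local cohomology of a perfect complex $F$ along $\cS_i$ has associated graded
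\begin{equation}\label{E:chain}
\bigoplus_{l,l'\ge0}\big(F_{x_i}\otimes q^{-1-l-l'}\big)^{\Gm^2}[-1].
\end{equation}
In this subsection we take weights for the cocharacter $(1,-1)$, so that $q$ has weight $2$.

\begin{lemma}\label{L:chain}
Let $j\ge2$.
\begin{enumerate}
\item The closed set $\bigcup_{i\ge j}\cS_i$ meets the support of $\cP_{-j}$ in an open and closed subset of that support.
\item The top weight space of $\cP_{-j}|_{x_j}$ is a shift of $q^j$.
\item For $i>j$ we have $\wt(\cP_{-j}|_{x_i})<2i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $E(X)$ has sections $D_0$ and $D_\infty$, along which the relative tangent bundle is $E$ and $E^{-1}$ respectively. A map of degree $-j$ has intersection number $-j$ with both. A component contained in $D_0$ contributes $\deg E$ to the first number, and a component contained in $D_\infty$ contributes $-\deg E$ to the second. All other contributions are nonnegative. So there are no such maps over smooth curves.

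Over $\ell_i$ or $x_i$ with $i\ge0$, we must have $C_1\subset D_\infty$ and $C_2\subset D_0$. Some component then meets $D_\infty$ without lying in it. This forces $i\ge j+1$ over $\ell_i$, and $i\ge j$ over $x_i$. The points with $i<0$ are obtained by exchanging $C_1$ and $C_2$. This proves (1).

Now let $Y$ be the derived stack of maps of degree $-j$ over $x_i$, and put $\mathcal V=u^*T_X$. Regard $C'$ as a tree with root $C_1$. For $\Sigma\ne C_1$, let $o_\Sigma$ be the node joining $\Sigma$ to its parent. Then $R\Gamma(C',\mathcal V)$ is an extension of $R\Gamma(C_1,\mathcal V)$ and the complexes $R\Gamma(\Sigma,\mathcal V(-o_\Sigma))$.

\smallskip\noindent\textbf{Proof of (2).}
If $i=j$, the count above shows that $R\subset D_\infty$ and that $C'$ has just one more component. It is vertical of degree one and joins $R$ to $C_2$. So $Y$ has a single point $y$, without automorphisms. The four components, in order, contribute to $R\Gamma(C',\mathcal V)$ the classes
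\[
(1-j)q_1^{-1},\qquad-q_1^{-1},\qquad1+q_2,\qquad-(j+1)q_2.
\]
We also have $[\mathrm{Def}]-[\mathrm{Aut}]=q+q_1^{-1}+q_2-2$. By \eqref{E:tangent}, after subtracting $[\bT_{x_j}]$,
\[
[\bT_{Y,y}]=-(j-1)q_1^{-1}-(j-1)q_2-q^{-1}.
\]
The weights of $H^1(\bT_{Y,y})$ occur in $H^0(\bT_{x_j})$ or in $H^1(C',\mathcal V)$, so they are nonzero. By the last formula, those of $H^0(\bT_{Y,y})$ are nonzero too. Since $\det(\bT_{Y,y}^{<0})=q^j$, Lemma~\ref{L:weights} gives (2).

\smallskip\noindent\textbf{Proof of (3).}
Let $y\in Y$ be a fixed point. As $\negw(\bT_{x_i})=2$, by Lemma~\ref{L:weights} it suffices to show that the tangent complex of $\cM_X$ satisfies $\negw(\bT_y)>2-2i$.

The weight of $\mathcal V$ at each fixed point of $C'$ is $\pm1$, and it is $-1$ on $C_1$ and $C_2$. The component $R$ lies in $D_0$ or $D_\infty$, because homogeneous rational sections of $E|_R$ have odd weight. For $\Sigma\ne C_1$, let $\tau_\Sigma$ be the tangent weight of $\Sigma$ at $o_\Sigma$, and put $n_\Sigma=\negw R\Gamma(\Sigma,\mathcal V(-o_\Sigma))$. Put $\tau_{C_1}=0$. The table lists the possibilities for $\Sigma\neq C_1,C_2$. Its second column gives the weights of $\mathcal V$ at $o_\Sigma$ and at the other fixed point.
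\[
\begin{array}{l|c|c|c}
\Sigma&\text{weights}&\tau_\Sigma&n_\Sigma\\\hline
R\subset D_\infty&-1,\ 1&2&-1\\
R\subset D_0&1,\ -1&2&1\\
\text{vertical of degree }l>0,\text{ rising}&-1,\ 1&-1/l&(l-1)/2\\
\text{vertical of degree }l>0,\text{ falling}&1,\ -1&1/l&(l+1)/2\\
\text{vertical of degree }0&\text{constant}&0&0
\end{array}
\]
The components $C_1$ and $C_2$ contribute $1-i$ and $-i-1$. The smoothing of the node $o_\Sigma$ has weight $\tau_\Sigma-\tau_{\Sigma'}$, where $\Sigma'$ is the parent of $\Sigma$. The other deformations of $C'$ have weight zero. The negative weights in $\mathrm{Aut}$ are one weight $-1/l$ for each falling component with a single special point. Put $n'_\Sigma=n_\Sigma-1/l$ for those components, and $n'_\Sigma=n_\Sigma$ for the others. Then \eqref{E:tangent} gives
\[
\negw(\bT_y)=-2i+\sum_{\Sigma\ne C_1,C_2}n'_\Sigma+\sum_{\Sigma\ne C_1}\max(0,\tau_{\Sigma'}-\tau_\Sigma).
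\]
The only negative term in the first sum occurs when $R\subset D_\infty$. In that case the path from $R$ to $C_2$ contains a falling component, with $n'_\Sigma\ge1$. So the first sum is nonnegative. The second sum is at least $2$, because $\tau$ drops from $2$ to $0$ along that path.

Suppose that both bounds are attained. Then $\tau$ is nonincreasing along the path from $R$ to $C_2$, and nondecreasing across every other node. So $\tau\ge0$ everywhere, and there is no rising vertical component. It follows that $R\subset D_\infty$, and that all falling components are descendants of $R$. One of them lies on the path to $C_2$, so by monotonicity the unique child of $R$ is falling. Beyond it $\mathcal V$ has weight $-1$, so it is the only vertical component of positive degree. The vanishing of the first sum forces its degree to be $1$. Then the intersection number with $D_\infty$ is $-i$, which contradicts $i>j$.
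\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:one}]
Let $V$ be the character whose pullback is $E|_{\sigma_1}^{a+1}\otimes E|_{\sigma_3}^{-a-1}$. For $j\ge2$, let $\beta$ have $2a$ entries equal to $-j$ and the others zero. By Lemma~\ref{L:product}, it suffices to show that $F=\cL_\lev^a\otimes(\ev^-)^*V\otimes\cP_{-j}^{\otimes2a}$ has nonzero cohomology. By Lemma~\ref{L:chain}(1), the part of $F$ supported on $\bigcup_{i\ge j}\cS_i$ is a direct summand $F'$. For $i\geq j$ we have
\[
F'_{x_i}\otimes q^{-1}=q^{-2ai}\otimes(\cP_{-j}|_{x_i})^{\otimes2a}.
\]
For $i>j$ all weights of this complex are negative. For $i=j$ its top weight space is a shift of the trivial character. By \eqref{E:chain}, the local cohomology of $F'$ vanishes along $\cS_i$ for $i>j$ and is one dimensional along $\cS_j$. Hence $R\Gamma(\cM,F')\ne0$.
\end{proof}

\subsection{A target with infinite invariants}

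\begin{proof}[Proof of Theorem~\ref{T:B}]
If $2a>c(X^M)$, then Theorem~\ref{T:A} applies. Otherwise Propositions~\ref{P:higher} and~\ref{P:one} contradict conclusion (2) of that theorem, with $e=0$. This proves part (1).

For part (2), let $\Gamma=\bZ/(M+1)$ act freely on an elliptic curve $A$ by translations, and on $X^{M+1}$ by cyclic permutations. Put
\[
Z_M=(X^{M+1}\times A)/\Gamma,
\]
with $G$ acting diagonally on the first factor. The tangent bundle of $Z_M$ is nef, since it is globally generated on a finite \'etale cover. Its nonzero weights at fixed points are those of $X^{M+1}$. So $c(Z_M)=c(X^{M+1})=c(X^M)+N$.

A gauged map of genus $0$ is constant after projection to $A/\Gamma$. This also holds in derived families, because $R\Gamma(C',\cO)=\bC$. We obtain a morphism $\cM_{Z_M}\to A/\Gamma$ whose derived fiber over a point is $\cM_{X^{M+1}}$. Let $V'\in\Perf(Z_M/G)$ be the structure sheaf of the corresponding fiber $X^{M+1}\subset Z_M$. The structure sheaf of $\cM_{X^{M+1}}$ is then the pullback of $V'$ at the second marking.

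The lines in the $M+1$ factors are homologous in $Z_M$. So every multidegree $(e_1,\dots,e_{M+1})$ with sum zero has class $0$ in $H_2^G(Z_M,\bZ)$. Let $V$ and the multidegrees $(e_1,\dots,e_M)$ be as in Proposition~\ref{P:higher} or~\ref{P:one}; the proofs show that the global cohomology is nonzero for each of them. Complete each multidegree by $e_{M+1}=-\sum_{s\le M}e_s\ge0$. By Lemma~\ref{L:product} this does not change the cohomology. Therefore
\[
R\Gamma\big(\Mbar_{0,n},\,\Omega^a_{0,n,0}(Z_M,0)(V\otimes V')\big)
\]
is a product of complexes of which infinitely many are nonzero. Since $\Mbar_{0,n}$ is projective, $\Omega^a_{0,n,0}(Z_M,0)(V\otimes V')$ is not perfect.
\end{proof}

\begin{remark}[Simply connected targets]
Replace $A$ by $\bP^1$, with $\Gamma$ acting by rotations. Take an equivariant resolution of $(X^{M+1}\times\bP^1)/\Gamma$ that is an isomorphism over the smooth locus. This variety is unirational, hence simply connected. Maps of class $0$ are constant on the base $\bP^1/\Gamma$, so the same proof, applied to a general fiber, shows that perfectness fails.
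\end{remark}

\begin{remark}[The line bundles of Frenkel--Teleman--Tolland]
The twist used in \cite{FTT} is $\det R\Gamma(\widetilde C,E)^{-k}$, with fiber $q^{-ki}q_1^{-k}$ at $x_i$. For every integer $1\le k\le M$, the proof of Proposition~\ref{P:one} applies to it, with $k$ factors $\cP_{-j}$ and the insertion $E|_{\sigma_1}^{k+1}\otimes E|_{\sigma_3}^{-1}$. So $Z_M$ also contradicts their expectation in its original form, while Theorem~\ref{T:main} confirms it for all integer levels $k>c(Z)$.
\end{remark}

\end{document}
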